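\documentclass[paper=a4,fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\title{On the query time of nearest neighbor search in $k$-d trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedman, Bentley and Finkel argued in 1977 that exact nearest neighbor search
in their $k$-d tree examines a bounded number of points and runs in logarithmic
expected time, whatever the density of the data. Their argument takes for
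granted that the cells are nearly cubes. We determine to what extent the claim
is true, in every fixed dimension $d\geq2$ and for buckets of constant size.

We first prove that the cells containing the query are shape-regular for every
density. It follows that the search visits $\log_2 n+O_{\PP}(1)$ nodes and
$O_{\PP}(1)$ leaves, with asymptotic tail bounds that do not depend on the
density. These bounds hold in expectation when the density is bounded above and
below on a cube.

We then show that the claim about expectations is false for general densities.
When subtrees are pruned through their bounding boxes, the expected time is
$O(\log n)$ under a logarithmic moment condition of order $d-1$, and it is
$O(\log^d n)$ for every distribution with continuous marginals. Both exponents
are optimal.
\end{abstract}

\section{Introduction}

Consider $n$ points in $\RR^d$, to be stored in such a way that the one closest
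to a query can be retrieved quickly. The classical solution is the $k$-d tree
\cite{Ben75}, in the form given by Friedman, Bentley and Finkel \cite{FBF77}.
The points are split at the median of the coordinate with the largest spread,
and the operation is repeated until each leaf holds at most $b$ points. A query
descends to its own leaf and then backtracks, discarding the subtrees that
cannot contain a closer point.

Concerning the cost of this search, two assertions are made in \cite{FBF77} for
data drawn from a density. The expected number of points examined is said to be
asymptotically independent of $n$ and of the density, and the expected time is
said to be of order $\log n$. These assertions are the usual justification for
the method; see \cite{Skr19} for a modern account. The argument behind them is
heuristic, however. It replaces the cells by cubes on which the density is
constant, whereas the actual cells depend on the data and may be very thin or
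unbounded.

Rigorous results mostly concern other structures. They cover regular grids
\cite{BWY80}, boundary effects for uniform data \cite{AMN96}, and trees grown
by random insertion of uniform points \cite{CDZ01,DJZ00}. Worst-case guarantees
are known for \emph{approximate} search, in trees designed to have fat cells
\cite{AMNSW98} and in $k$-d trees cut along the longest side \cite{DDG00}. The
work closest to ours is that of Bazzani and Dasgupta \cite{BD26}, who give
non-asymptotic bounds for $k$-d trees. To our knowledge, their upper bound for
exact search is the best available. It holds with high probability, for uniform
data and for buckets containing at least logarithmically many points. Constant
bucket sizes, general densities and expectations appear to have remained open.

In this work, we address these three points with a method that comes from
nonparametric regression. Bettinger, Portier and Saumard \cite{BPS25} (see also
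\cite{BPS26}) study a data-dependent partition through the single cell that
contains the point of interest. A deviation bound that is uniform over all
boxes removes the dependence of this cell on the sample. Then \emph{shape
regularity}, meaning a bounded ratio between the longest and shortest sides,
turns a number of points into a diameter. For their CART-like trees, regularity
is enforced by restricting the splits, and the uniform bound requires order
$\log n$ points per cell.

Neither device is available here, since the algorithm is given and its leaves
have constant size. We therefore run the two steps in a loop. A cell that is not
too thin lies in a small window around the query. In this window, the uniform
bound costs the logarithm of the local sample size instead of $\log n$. The
bound forces the next cut to be balanced, so the next cell is not too thin
either. A volume estimate on the cutting hyperplanes (Theorem~\ref{th:height})
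starts the loop for an arbitrary density.

This gives shape regularity (Theorem~\ref{th:shape}), and then both assertions
of \cite{FBF77}: in probability for \emph{every} density
(Theorem~\ref{th:every}), and in expectation for densities bounded above and
below on a cube (Theorem~\ref{th:bounded}). Next, we consider the variant in
which pruning uses bounding boxes. We bound its expected time by $\log^dn$
without any density, and by $\log n$ under a logarithmic moment condition
(Theorem~\ref{th:box}). Finally, Theorem~\ref{th:lower} shows that these bounds
are sharp, and that the assertions of \cite{FBF77} about expectations fail for
some densities in every dimension $d\geq2$.

Section~\ref{s:back} describes the algorithm. Section~\ref{s:height} bounds how
far up the tree it backtracks. Section~\ref{s:shape} deals with shape
regularity and its consequences, and Section~\ref{s:general} with expected
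times for general distributions. The proofs and two geometric lemmas are
collected at the end.

\section{Mathematical background}\label{s:back}

\subsection{Search set-up}

We fix $d\geq2$ and a bucket size $b\geq1$, and we take $n>b$. Distances are
Euclidean and $\lambda$ is Lebesgue measure. A \emph{box} is a product of $d$
intervals, not necessarily closed or bounded. We write $a_-(A)$ and $a_+(A)$
for the shortest and longest sides of a box $A$, and $N(A)$ for the number of
data points in $A$. The following assumption is always in force.

\begin{enumerate}[label=(D),leftmargin=*]
\item The data $X_1,\dots,X_n$ and the query $X$ are independent with common law
$\mu$, and the $d$ coordinate marginals of $\mu$ have no atoms.
\end{enumerate}

Thus, almost surely, no two of these points share a coordinate. Some of the
results need one of two further assumptions.

\begin{enumerate}[label=(X),leftmargin=*]
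\item The law $\mu$ has a density $f$ on $\RR^d$.
\end{enumerate}
\begin{enumerate}[label=(XB),leftmargin=*]
\item The law $\mu$ has a density $f$ that vanishes outside $[0,1]^d$, and there
is $\theta\geq1$ such that $f(x)\leq\theta f(y)$ for all $x,y\in[0,1]^d$.
\end{enumerate}

The letters $c,C$ denote positive constants that may change from line to line.
They depend only on $d$ and $b$, and on $\theta$ and the moment order $p$ where
these are involved.

\subsection{The tree and the search}

\begin{definition}
Each node $v$ of the $k$-d tree has a set $P_v$ of $n_v$ data points and a cell
$C_v$. The root has all the data and the cell $\RR^d$. Let $R_v$ be the smallest
closed box containing $P_v$, and call $\sigma_v=a_+(R_v)$ the \emph{spread} of
$v$. If $n_v\leq b$, then $v$ is a leaf. Otherwise let $j_v$ be the first
coordinate along which $R_v$ has length $\sigma_v$. The $\lceil n_v/2\rceil$
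points with the smallest $j_v$-th coordinates go to the lower child, and the
others to the upper child. Their cells are $C_v\cap\{y_{j_v}\leq t_v\}$ and
$C_v\cap\{y_{j_v}>t_v\}$, where $t_v$ is any measurably chosen threshold
separating the two groups in this way.
\end{definition}

A node at depth $\ell$ has $\lfloor n2^{-\ell}\rfloor$ or
$\lceil n2^{-\ell}\rceil$ points. All leaves are therefore at depth $H-1$ or
$H$, where $H=\lceil\log_2(n/b)\rceil$. The \emph{height} of a node at depth
$\ell$ is $h=H-\ell$. We shall use that
\begin{equation}\label{eq:sizes}
b2^{h-1}\leq n_v\leq b2^h\quad\text{for $v$ of height $h\geq1$},
\qquad 2^{H-1}\leq n .
\end{equation}

The search for a query $x$ maintains the distance $r$ to the best point found so
far. It starts with $r=\infty$ and visits the root. A visit to a leaf scans its
points and updates $r$. At an internal node, the \emph{near} child is the one on
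the same side of the cutting hyperplane as $x$, and the other is the \emph{far}
child. The near child is considered first and the far child second. A child $w$
is visited if, at that moment, $\dist(x,D_w)<r$. There are two standard choices
for the set $D_w$.

\begin{example}[cell test]
Taking $D_w=C_w$ gives the original procedure of \cite{FBF77}. The near child of
a visited node is then always visited, because its cell is at the same distance
from $x$ as the cell of its parent.
\end{example}

\begin{example}[box test]
Taking $D_w=R_w$ gives a variant that is common in implementations. It requires
storing one box per node.
\end{example}

Both versions return the exact nearest neighbor. Our results apply to both
unless a test is specified. We denote by $T$ the number of visited nodes, which
is the running time up to a factor depending on $d$ and $b$.

\section{A deviation bound for the backtracking height}\label{s:height}

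\subsection{A decomposition of the cost}

Let $v(h)$ be the node of height $h$ whose cell contains $x$. When $v(h)$ is
internal, let $B_h$ be the number of visited nodes in the subtree of its far
child, and let $r_h=\dist(x,P_{v(h-1)})$. Otherwise set $B_h=0$. The
\emph{backtracking cost} is $B=\sum_{h=1}^HB_h$. Clearly
\[
B_h\leq2^h,\qquad T\leq H+1+B,
\]
and at most $b(1+B)$ data points are examined.

For $\rho>0$, let $\kappa(\rho)$ be the largest $h$ such that $v(h)$ is internal
and its cutting hyperplane is at distance at most $\rho$ from $x$. Set
$\kappa(\rho)=0$ if there is no such $h$. With $r_*$ the distance from $x$ to
its nearest neighbor, we call $\kappa=\kappa(r_*)$ the \emph{backtracking
height}. In probability statements, all these quantities are evaluated at $x=X$.

\begin{proposition}\label{pr:basic}
The following properties hold.
\begin{enumerate}[label=(\alph*)]
\item The radius $r_h$ is non-increasing in $h$, and every node $w$ counted in
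$B_h$ satisfies $\dist(x,D_w)<r_h$.
\item We have $B_h=0$ for $h>\kappa$.
\item Every node $w$ with $\dist(x,D_w)<r_*$ is visited.
\end{enumerate}
\end{proposition}

\subsection{A bound for arbitrary densities}

Cutting a box across its longest side creates a section of area at most the
volume to the power $1-1/d$. This observation needs no regularity of the cells,
and it leads to the next result. Under (X), define
\[
\Lambda=\log_2\max\{1,\|X\|_\infty,f(X)\},\qquad M_p=\EE[(1+\Lambda)^p].
\]

\begin{theorem}\label{th:height}
Under (X), let $s\geq1$, $0<\gamma\leq sn^{1/d}$ and $\rho=\gamma n^{-1/d}$.
For every integer $g\geq0$,
\begin{equation}\label{eq:height}
\PP\big(r_*>\rho\ \text{ or }\ \kappa(\rho)>g\big)
\leq\PP(2^\Lambda>s)+C(s/\gamma)^d+Cs^d\gamma\,2^{-g/d}.
\end{equation}
In particular, for all $n$,
\begin{equation}\label{eq:kappa}
\PP(\kappa>g)\leq\PP(\Lambda>cg)+C2^{-cg}.
\end{equation}
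\end{theorem}

Hence $\kappa$, and with it $B\leq2^{\kappa+1}$, is bounded in probability for
every density. The resulting tail bound on $B$ depends on $f$ and is too weak to
be integrated. Shape regularity will remove both defects.

\section{Shape regularity}\label{s:shape}

\subsection{A local mass assumption}

Under (XB), we set $\Omega=[0,1]^d$. Under (X) alone, we set $\Omega=\RR^d$ and
$\theta=1$. For $x\in\Omega$ with $f(x)>0$, the natural unit of length is
$\tau=\tau(x)=(nf(x))^{-1/d}$. We write $|A|=\lambda(A)/\tau^d$ for volumes in
this unit. For $h\geq1$, consider the window
\[
W_h=\Omega\cap\big(x+[-4^h\tau,4^h\tau]^d\big)
\]
and the following condition.

\begin{enumerate}[label=(M$_h$),leftmargin=*]
\item Every box $A\subset W_h$ satisfies
$\theta^{-1}|A|-1\leq n\mu(A)\leq\theta|A|+1$.
\end{enumerate}

Under (XB), it holds for all $x$, $h$ and $n$. Under (X), it holds for fixed $h$
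and large $n$ at each Lebesgue point $x$ of $f$ with $f(x)>0$, hence for
$\mu$-almost every $x$. Indeed, $n\lambda(W_h)$ then does not depend on $n$, so
that $n\int_{W_h}|f-f(x)|\,d\lambda\to0$.

Let $E_h=E_h(x)$ be the event that
\begin{equation}\label{eq:counts}
\frac{|A|}{2\theta}-h^2\leq N(A)\leq2\theta|A|+h^2
\qquad\text{for every box }A\subset W_h .
\end{equation}

\begin{proposition}\label{pr:counts}
If (M$_h$) holds at $x$, then $\PP(E_h(x)^c)\leq Ce^{-h^2/2}$.
\end{proposition}

This plays the role of the normalized Vapnik inequality in \cite{BPS25}. It
applies to boxes chosen from the data in any way, and it involves no factor
$\log n$.

\subsection{Shape regularity of the cells}

\begin{definition}[\cite{BPS25}]
A bounded box $A$ is $\beta$-shape-regular if $a_+(A)\leq\beta a_-(A)$.
\end{definition}

Write $V_h=C_{v(h)}\cap\Omega$. The next statement is deterministic, and it is
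the inductive step described in the introduction.

\begin{proposition}\label{pr:step}
There are constants $0<c_1\leq(2\theta)^{-1/d}$ and $h_1$, depending only on
$d,b,\theta$, with the following property. If $h_1\leq h\leq H$, if $E_h$ holds
and if $a_-(V_h)\geq\tau$, then
\[
V_h\subset W_h,\qquad|V_h|\leq4\theta b2^h,\qquad
a_-(V_{h-1})\geq\min\{a_-(V_h),\,c_12^{h/d}\tau\}.
\]
\end{proposition}

We take $h_1$ large enough that $c_12^{h/d}\geq(5\theta h^2)^{1/d}$ for all
$h\geq h_1$. For $h_1\leq h\leq H$, define
\[
G_h=E_h\cap\{a_-(V_h)\geq c_12^{h/d}\tau\}.
\]
On $G_h$, the volume bound of Proposition~\ref{pr:step} shows that $V_h$ is
$\beta$-shape-regular with $\beta=4\theta bc_1^{-d}$.

\begin{theorem}\label{th:shape}
Let $h\geq h_1$. Under (XB), $\PP(G_h^c)\leq Ce^{-h^2/2}$ whenever $h\leq H$.
Under (X), $\limsup_{n\to\infty}\PP(G_h^c)\leq Ce^{-h^2/2}$.
\end{theorem}

Under (X), neither $\beta$ nor $C$ depends on $f$. This is a rigorous form of
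the geometric premise of \cite{FBF77}, and it requires no continuity of the
density.

\subsection{The cost of the search}

On $G_h$, the far child of $v(h)$ is rarely visited, and a visit is cheap.

\begin{proposition}\label{pr:cost}
Assume (X) or (XB), and let $h_1\leq h\leq H$. Then $B_h\leq Ch^{d+2}$ on $G_h$,
and $\PP(G_h\cap\{B_h>0\})\leq Ch^{2/d}2^{-h/d}$.
\end{proposition}

Summing over the heights gives our two main results for the original algorithm.

\begin{theorem}\label{th:every}
For every $p\geq1$ there is $C=C(d,b,p)$ such that, for every density on
$\RR^d$ and every $t>0$,
\[
\limsup_{n\to\infty}\PP(B>t)\leq Ct^{-p}.
\]
\end{theorem}

\begin{theorem}\label{th:bounded}
Under (XB), for every $p\geq1$ and every $n>b$, we have
$\EE[B^p]\leq C(d,b,\theta,p)$. In particular $\EE[T]\leq\log_2n+C$, and the
expected number of points examined is at most $C$.
\end{theorem}

By Theorem~\ref{th:every}, the number of points examined is tight, and the
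moments of its limit laws are bounded by constants that do not depend on the
density. In this sense the first assertion of \cite{FBF77} holds in full
generality.

\section{Expected time for general distributions}\label{s:general}

\subsection{Upper bounds for the box test}

Passing to expectations requires control of the cells that are not
shape-regular. With the box test, these cells cost only a power of the
backtracking height.

\begin{theorem}\label{th:box}
With the box test and under (D) alone,
\begin{equation}\label{eq:master}
\EE[T]\leq C\big(H+\EE[\kappa^d]\big)\leq C(\log n)^d .
\end{equation}
If (X) holds as well, then $\EE[T]\leq CM_p(\log n)^{d-p}$ for every
$p\in[0,d-1]$.
\end{theorem}

\begin{corollary}\label{co:log}
With the box test and under (X), $M_{d-1}<\infty$ implies
$\EE[T]=O(\log n)$.
\end{corollary}

The corollary is the case $p=d-1$. It covers Gaussian and Student laws, their
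finite mixtures, all log-concave densities, and all bounded densities with
bounded support. The bound \eqref{eq:master} also covers singular distributions,
such as those carried by curves or fractals, provided their marginals have no
atoms.

\subsection{Negative results}

\begin{theorem}\label{th:lower}
The following lower bounds hold.
\begin{enumerate}[label=(\alph*)]
\item For every large $n$, there is a density for which
$\EE[T]\geq c(\log n)^d$.
\item Let $0\leq p<d-1$ and let $\varepsilon_n\to0$. There is a fixed density
with $M_p<\infty$ for which $\EE[T]\geq\varepsilon_n(\log n)^{d-p}$ for
infinitely many $n$.
\item Let $d\geq3$ and $\varepsilon>0$. There is a fixed density, with
$M_p<\infty$ for all $p$, for which the cell test gives
$\EE[T]\geq n^{1-\varepsilon}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Thus all the exponents in Theorem~\ref{th:box} are optimal, and $d-1$ cannot be
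lowered in Corollary~\ref{co:log}. With the cell test, each visited node has a
visited leaf below it, so at least $T/(H+1)$ leaves are visited. Part (b)
therefore refutes both assertions of \cite{FBF77}, read as statements about
expectations under an arbitrary density. Part (c) shows that the choice of test
in Theorem~\ref{th:box} matters.

We do not characterize the densities for which the cell test takes logarithmic
expected time. For Gaussian data and this test, for instance, we obtain the
bound in probability only. We also make no attempt to optimize the dependence of
the constants on $d$.

\section*{Mathematical proofs}

\subsection*{Proof of Proposition \ref{pr:basic}}

The sets $P_{v(h)}$ increase with $h$, so $r_h$ is non-increasing. The search
enters $v(h-1)$ with $r=\infty$ and only discards subtrees that contain no
closer point. It therefore leaves $v(h-1)$ with $r=r_h$. Since $r$ never
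increases, (a) follows.

If $h>\kappa$, the closed ball with center $x$ and radius $r_*$ meets none of
the cutting hyperplanes of $v(H),\dots,v(h)$. It is then contained in
$C_{v(h-1)}$, so $r_h=r_*$, and the far child of $v(h)$ fails the test. This
gives (b).

For (c), note that $r\geq r_*$ at all times and that the sets $D_w$ decrease
along each branch. \qed

\subsection*{Proof of Theorem \ref{th:height}}

Let $K=[-s,s]^d$, and note that $\rho\leq s$. Partition $K$ into at most
$C(s/\rho)^d$ cubes $A$ of diameter at most $\rho$. If $X\in K$ and $r_*>\rho$,
the cube containing $X$ holds no data point. Hence
\begin{equation}\label{eq:empty}
\PP(X\in K,\ r_*>\rho)\leq\sum_A\mu(A)(1-\mu(A))^n
\leq\frac Cn\Big(\frac s\rho\Big)^d=C(s/\gamma)^d .
\end{equation}

For an internal node $v$, define
\[
A_v=C_v\cap[-3s,3s]^d\cap\big(R_v+[-\rho,\rho]^d\big),\qquad
Z_v=\{y\in A_v\cap K:|y_{j_v}-t_v|\leq\rho\}.
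\]
Suppose that $X\in K$, $r_*\leq\rho$ and $\kappa(\rho)=h\geq1$. Then
$X+[-\rho,\rho]^d\subset C_{v(h)}$. So the nearest neighbor of $X$ belongs to
$P_{v(h)}$, and $X\in Z_{v(h)}$.

Assume that $Z_v\neq\emptyset$, so that $|t_v|\leq2s$. Let $\xi$ be the length
of the box $A_v$ along $j_v$. The side of $R_v$ along $j_v$ has length
$\sigma_v$ and contains $t_v$, whence $\xi\geq\min(\sigma_v,s)$. Every side of
$A_v$ is at most $\min(\sigma_v+2\rho,6s)\leq6\max(\xi,\rho)$. Thus
$\lambda(A_v)^{1/d}\leq6\max(\xi,\rho)$, and
\[
\lambda(Z_v)\leq\lambda(A_v)\min(1,2\rho/\xi)
\leq\frac{2\rho\,\lambda(A_v)}{\max(\xi,\rho)}
\leq12\rho\,\lambda(A_v)^{1-1/d}.
\]
At height $h$ there are at most $2^{H-h}\leq2n2^{-h}$ nodes, and their boxes
$A_v$ are disjoint subsets of $[-3s,3s]^d$. By H\"older's inequality,
\[
\sum_{v\text{ of height }h}\lambda(Z_v)
\leq12\rho\,(2n2^{-h})^{1/d}(6s)^{d-1}=C\gamma s^{d-1}2^{-h/d}.
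\]
The query is independent of the tree. The probability that $f(X)\leq s$ and
that $X$ belongs to some $Z_v$ of height larger than $g$ is therefore at most
$Cs^d\gamma2^{-g/d}$. Together with \eqref{eq:empty}, this proves
\eqref{eq:height}.

For \eqref{eq:kappa} we may assume $g\leq H$. Take $c=1/(2d(d+2))$, $s=2^{cg}$
and $\gamma=s^2$. Then $s\leq(2n)^c\leq n^{1/d}$, so \eqref{eq:height} applies.
Its last two terms are at most $C2^{-cg}$, and $\kappa\leq\kappa(\rho)$ when
$r_*\leq\rho$. \qed

\subsection*{Proof of Proposition \ref{pr:counts}}

If $Y$ is binomial with mean $m$, then $\EE[e^{zY}]\leq\exp(m(e^z-1))$ for all
real $z$. Markov's inequality with $z=\pm\log2$ gives, for all $u\geq0$,
\begin{equation}\label{eq:chernoff}
\PP(Y\geq2m+u)\leq2^{-u},\qquad\PP(Y\leq m/2-u)\leq2^{-u}.
\end{equation}
Divide each side of $W_h$ into $L=\lceil2d(2\cdot4^h)^d\rceil$ equal parts.
Almost surely, no data point lies on the grid hyperplanes. There are at most
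$L^{2d}\leq e^{Ch}$ boxes with faces on these hyperplanes. Apply
\eqref{eq:chernoff} to each of them with $u=h^2-2\theta-2$, which we may assume
positive by enlarging $C$. The total failure probability is at most
$2e^{Ch}2^{-u}\leq Ce^{-h^2/2}$.

Any box $A\subset W_h$ lies between two grid boxes $A^-\subset A^+$, the first
possibly empty, with $|A^+|-|A^-|\leq2d|W_h|/L\leq1$. Outside the failure event,
(M$_h$) yields
\[
N(A)\leq2\big(\theta(|A|+1)+1\big)+u,\qquad
N(A)\geq\tfrac12\big(\theta^{-1}(|A|-1)-1\big)-u .
\]
These two inequalities imply \eqref{eq:counts}. \qed

\subsection*{Proof of Proposition \ref{pr:step}}

We measure lengths in units of $\tau$ and write $v=v(h)$. Suppose that
$V_h\not\subset W_h$. Since $x\in V_h$, the box $V_h\cap W_h$ then has one side
of length at least $4^h$, and all its other sides have length at least $1$. By
\eqref{eq:counts}, $n_v\geq4^h/(2\theta)-h^2$. This contradicts
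\eqref{eq:sizes} once $h_1$ is large. Hence $V_h\subset W_h$.

For $h_1$ large, \eqref{eq:counts} also shows that any box $A\subset W_h$ with
$b2^{h-2}\leq N(A)\leq b2^h$ satisfies
\[
2^{h-4}/\theta\leq|A|\leq4\theta b2^h .
\]
By \eqref{eq:sizes}, this applies to $V_h$, to $V_{h-1}$ and to $R_v$. The side
of $V_h$ along $j_v$ is at least
$\sigma_v\geq|R_v|^{1/d}\geq(2^{h-4}/\theta)^{1/d}$. In passing from $V_h$ to
$V_{h-1}$, this side is multiplied by $|V_{h-1}|/|V_h|\geq1/(64\theta^2b)$, and
the other sides are unchanged. We may therefore take
$c_1=(16\theta)^{-1/d}/(64\theta^2b)$. \qed

\subsection*{Proof of Theorem \ref{th:shape}}

Let $h_1\leq h\leq g\leq H$. Suppose that $E_h,\dots,E_g$ hold and that
$a_-(V_g)\geq c_12^{h/d}\tau$, a quantity which is at least $\tau$. Applying
Proposition~\ref{pr:step} at heights $g,g-1,\dots,h+1$ shows that
$a_-(V_h)\geq c_12^{h/d}\tau$. Consequently,
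\begin{equation}\label{eq:loop}
\PP(G_h^c)\leq\sum_{i=h}^g\PP(E_i^c)+\PP\big(a_-(V_g)<c_12^{h/d}\tau(X)\big).
\end{equation}

Under (XB), take $g=H$. Since $f\geq1/\theta$ on $\Omega$, the sides of
$V_H=\Omega$ have length
\[
1=(nf(X))^{1/d}\tau\geq(2^{H-1}/\theta)^{1/d}\tau\geq c_12^{h/d}\tau .
\]
The last term of \eqref{eq:loop} vanishes, and Proposition~\ref{pr:counts}
bounds the sum by $Ce^{-h^2/2}$.

Under (X), keep $g$ fixed. For each $i$ and $\mu$-almost every $x$, condition
(M$_i$) holds for large $n$. By Proposition~\ref{pr:counts} and Fatou's lemma,
the upper limit of the sum in \eqref{eq:loop} is at most $Ce^{-h^2/2}$, with $C$
independent of $g$.

For the last term, take $s\geq1$, $\gamma\geq c_1(2^hs)^{1/d}$ and
$\rho=\gamma n^{-1/d}$. If $f(X)\geq1/s$ and $\kappa(\rho)\leq g$, then $V_g$
contains $X+[-\rho,\rho]^d$, and $\rho\geq c_12^{h/d}\tau(X)$. By
\eqref{eq:height}, the upper limit of the last term is at most
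\[
\PP(f(X)<1/s)+\PP(2^\Lambda>s)+C(s/\gamma)^d+Cs^d\gamma2^{-g/d}.
\]
We conclude by letting $g\to\infty$, then $\gamma\to\infty$, then $s\to\infty$.
\qed

\subsection*{Proof of Proposition \ref{pr:cost}}

Assume that $G_h$ holds. By Proposition~\ref{pr:step}, all sides of $V_{h-1}$
are at least $c_12^{h/d}\tau\geq(5\theta h^2)^{1/d}\tau$. So $V_{h-1}$ contains
a cube $A$ with $x\in A$ and $|A|=4\theta h^2$. Since $A\subset W_h$,
\eqref{eq:counts} gives $N(A)>0$. Therefore
\begin{equation}\label{eq:radius}
r_h\leq Ch^{2/d}\tau .
\end{equation}

By Proposition~\ref{pr:basic}(a), every node counted in $B_h$ has a cell that
meets $x+[-r_h,r_h]^d$. Lemma~\ref{le:packing} shows that at most $2^dh^d$ of
these nodes have spread larger than $2r_h$. The remaining ones lie in at most
$2^{d+1}h^d+1$ subtrees, whose roots $w$ satisfy $\sigma_w\leq2r_h$. For such a
root, $R_w\subset V_h\subset W_h$ and $|R_w|\leq Ch^2$ by \eqref{eq:radius}. So
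$n_w\leq Ch^2$ by \eqref{eq:counts}, and the subtree of $w$ has at most
$2n_w\leq Ch^2$ nodes. This proves that $B_h\leq Ch^{d+2}$.

Now condition on the data. For a node $v$ of height $h$, let $V=C_v\cap\Omega$,
and let $U_v$ be the set of queries $x\in V$ for which $G_h$ holds and $B_h>0$.
Suppose that $x\in U_v$. By Proposition~\ref{pr:step}, $V$ is bounded and
\[
f(x)\leq\frac{4\theta b2^h}{n\lambda(V)} .
\]
By Proposition~\ref{pr:basic}(a), \eqref{eq:radius} and the definition of $G_h$,
\[
|x_{j_v}-t_v|\leq r_h\leq Ch^{2/d}2^{-h/d}a_-(V).
\]
The second inequality gives $\lambda(U_v)\leq Ch^{2/d}2^{-h/d}\lambda(V)$. The
first then gives $\mu(U_v)\leq Ch^{2/d}2^{-h/d}\,2^h/n$. It remains to sum over
the at most $2n2^{-h}$ nodes of height $h$. \qed

\subsection*{Proof of Theorems \ref{th:every} and \ref{th:bounded}}

For $h<h_1$ we use $B_h\leq2^{h_1}$. For $h_1\leq h\leq H$,
Proposition~\ref{pr:cost} and the bound $B_h\leq2^h$ give
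\[
\EE[B_h^p]\leq Ch^{p(d+2)+1}2^{-h/d}+2^{ph}\,\PP(G_h^c).
\]
By Theorem~\ref{th:shape}, there is a summable sequence $(\alpha_h)$, depending
only on $d,b,\theta,p$, such that $\EE[B_h^p]^{1/p}\leq\alpha_h$ under (XB) and
$\limsup_n\EE[B_h^p]^{1/p}\leq\alpha_h$ under (X).

Theorem~\ref{th:bounded} follows from Minkowski's inequality. Under (X),
Proposition~\ref{pr:basic}(b) and Markov's inequality give, for each fixed $g$,
\[
\limsup_n\PP(B>t)\leq\sup_n\PP(\kappa>g)+t^{-p}\Big(\sum_{h\geq1}\alpha_h\Big)^p .
\]
The first term tends to zero as $g\to\infty$ by \eqref{eq:kappa}. Since
$\theta=1$ in this case, Theorem~\ref{th:every} follows. \qed

\subsection*{Proof of Theorem \ref{th:box}}

Write $B_h=L_h+S_h$, where $L_h$ counts the nodes with $\sigma_w>2r_h$ and $S_h$
counts the others.

\medskip\noindent\textit{Step 1: $\sum_hL_h\leq C\kappa^d$.}
Consider the heights $h$ with $B_h>0$. They are all at most $\kappa$. Sort them
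into $2d$ classes, according to the cutting coordinate $j$ of $v(h)$ and to
whether the far child is the lower or the upper one.

Let $h<h'$ be in the same class. By Proposition~\ref{pr:basic}(a), the
thresholds of $v(h)$ and $v(h')$ are both within $r_h$ of $x_j$, because
$r_{h'}\leq r_h$. The $j$-th side of the cell of the far child of $v(h)$ lies
between these two thresholds. So Lemma~\ref{le:packing} applies to this child
with $r=r_h$ and $F\leq d-1$, and $L_h\leq2^dh^{d-1}$. For the largest height in
each class, the lemma gives $L_h\leq2^dh^d$. Altogether,
$\sum_hL_h\leq2^d(2d+1)\kappa^d$.

\medskip\noindent\textit{Step 2: $\EE[S_h]\leq C$.}
Let $\mathcal X=\{X,X_1,\dots,X_n\}$. For $y\in\mathcal X$, let $S_h(y)$ be the
value of $S_h$ for the query $y$ and the data $\mathcal X\setminus\{y\}$. By
exchangeability,
\[
\EE[S_h]=\frac1{n+1}\,\EE\Big[\sum_{y\in\mathcal X}S_h(y)\Big].
\]
These $n+1$ trees differ, but they have the same shape and the same sizes $n_v$.
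We describe them together by attaching to each node $v$ a set
$\mathcal X_v\subset\mathcal X$ of $n_v+1$ points.

The root receives $\mathcal X$. At an internal node $v$, sort $\mathcal X_v$
along its first coordinate of largest spread, and put $m=\lceil n_v/2\rceil$.
The lower child receives the points of rank at most $m+1$, and the upper child
those of rank at least $m+1$. We \emph{mark} at $v$ the point of rank $m+1$,
together with the at most $2d$ points of $\mathcal X_v$ that are extreme in some
coordinate.

Suppose that, in the tree built without $y$, the query $y$ reaches an internal
node $v$ with $y\in\mathcal X_v$ and $P_v=\mathcal X_v\setminus\{y\}$. Suppose
also that $y$ is not marked at $v$. Then $P_v$ and $\mathcal X_v$ have the same
bounding box, hence the same cutting coordinate. If $y$ has rank at most $m$,
the threshold is at least the coordinate of the point of rank $m+1$, so $y$ goes
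to the lower child. If $y$ has rank at least $m+2$, the threshold is below that
coordinate, so $y$ goes to the upper child. In both cases the near child $u$ and
the far child $u'$ satisfy
\begin{equation}\label{eq:loo}
y\in\mathcal X_u,\qquad P_u=\mathcal X_u\setminus\{y\},\qquad
P_{u'}=\mathcal X_v\setminus\mathcal X_u .
\end{equation}

Let $\ell=H-h$. At most $(2d+1)2^{\ell+1}$ points are marked at some node of
depth at most $\ell$. Each has $S_h(y)\leq2^h$, so they contribute at most
$C2^H$ to the sum. For any other point $y$ with $S_h(y)>0$, induction from the
root shows that \eqref{eq:loo} holds at $v=v(h)$.

Fix one of the at most $2^{\ell+1}$ possible pairs $(v,u)$. By \eqref{eq:loo},
the boxes $R_w$ in the subtree of $u'$ are the same for all the corresponding
points $y$, and there are at most $2^h$ of them. Moreover,
$r_h=\dist(y,\mathcal X_u\setminus\{y\})$. If $w$ is counted in $S_h(y)$, then
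$\dist(y,R_w)<r_h$ because the box test is used, and $R_w$ has diameter at most
$2\sqrt d\,r_h$. By Lemma~\ref{le:cones}, each $w$ is counted for at most $C$
points $y$. These points thus contribute at most $C2^{\ell+1}2^h=C2^{H+1}$ in
total. Since $2^H\leq2n$, we obtain $\EE[S_h]\leq C$.

\medskip\noindent\textit{Step 3.}
The first two steps and $\kappa\leq H$ give \eqref{eq:master}. Under (X),
summing the tail bound \eqref{eq:kappa} gives $\EE[\kappa^p]\leq CM_p$. Hence
$\EE[\kappa^d]\leq CM_pH^{d-p}$. For $p\leq d-1$, we also have
$H\leq M_pH^{d-p}$. \qed

\subsection*{Proof of Theorem \ref{th:lower}}

We use mixtures $\mu=\sum_{i\geq0}q_i\mu_i$, where the component $\mu_i$ is
supported in
\[
[(d+3)i,\,(d+3)i+1]\times[0,d+1]^{d-1}.
\]
In Steps 1 to 3 we study one component, which is tailored to the sample size $n$
and has weight $q\geq10n^{-1/4}$. Under this component, the first coordinate is
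uniform on an interval and independent of the others. ``With high probability''
means with probability tending to one as $n\to\infty$, uniformly in $q$ and in
the other components.

\medskip\noindent\textit{Step 1: isolating the component.}
With high probability, the component contains $N\geq nq/2$ data points. They are
consecutive in the order of the first coordinate.

Consider the auxiliary tree that always cuts along the first coordinate. At the
first depth where all its nodes have at most $N/2$ points, each has at least
$N/5$ points when $N$ is large. One of these nodes consists only of points of
the component. Let $v$ be its highest ancestor with this property, possibly the
node itself. Every strict ancestor of $v$ contains points of two components, so
its spread is attained along the first coordinate. Hence $v$ is also a node of
the $k$-d tree, and
\[
n_v\geq N/5\geq nq/10\geq n^{3/4}.
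\]
The node $v$ is determined by the first coordinates. Conditionally on those, the
remaining coordinates of its points are independent and identically distributed.

\medskip\noindent\textit{Step 2: a component giving $\EE[T]\geq cq(\log n)^d$.}
Let $\eta=n^{-3}$ and $k=\lfloor(\log_2n)/(4d)\rfloor$. Take all coordinates
independent, with the first one uniform on an interval of length one. For
$2\leq j\leq d$, coordinate $j$ is uniform on $[0,\eta]$ with probability
$1-2^{-k-2}$. Otherwise it is uniform on $d+2-j+[0,\eta]$, and the point is
called a \emph{$j$-outlier}.

To \emph{peel} a set $P$ along $j$, split it at the median of coordinate $j$,
split the upper half again, and continue for $k$ splits in total. Keep the $k$
lower halves. Each of them, as well as the last upper half, has at least
$\lfloor2^{-k}\#P\rfloor$ points. Peel $P_v$ along coordinate $2$, peel each
resulting set along coordinate $3$, and so on up to coordinate $d$. We obtain
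$k^{d-1}$ disjoint sets, called \emph{strips}, each with at least
$\lfloor\sqrt n\rfloor$ points.

A set $P$ that is peeled along $j$ is determined by the coordinates before $j$.
Its number of $j$-outliers is thus conditionally binomial, with mean
$2^{-k-2}\#P\geq c\sqrt n$. By Chebyshev's inequality and a union bound, with
high probability this number lies between $1$ and $2^{-k-1}\#P$ for all the sets
that are peeled. In that case, each of the $k$ sets split while peeling $P$
contains both $j$-outliers and other points, and the lower halves contain no
$j$-outlier.

By induction on $j$, the sets split along $j$ contain no outliers in coordinates
$2,\dots,j-1$. Their range along $j$ is at least $d+2-j-\eta$, while all their
other ranges are at most $d+1-j+\eta$. So these splits are exactly those of the
$k$-d tree. The strips are therefore nodes, and they contain no outliers. With
high probability, the first coordinates in the component are more than $\eta$
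apart. All cuts below a strip are then along the first coordinate.

Let $J$ be the smallest interval containing the first coordinates of $P_v$. The
Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas90} states that the empirical
distribution function of $N$ independent and identically distributed variables
deviates from the true one by more than $z$ with probability at most
$2e^{-2Nz^2}$. We apply it with $z=n^{-1/4}/8$. With high probability, $J$ has
length at least $1/6$, and each subinterval of $J$ of length $n^{-1/4}/2$
contains at least a fraction $n^{-1/4}/4$ of the first coordinates of $P_v$.

Given the first coordinates, each strip is a uniformly random subset of $P_v$ of
fixed size. It misses such a subinterval with probability at most
$\exp(-cn^{1/4})$. By a union bound over a grid of subintervals, with high
probability no strip leaves a gap longer than $n^{-1/4}$ in $J$.

Fix data for which all these events hold. Fix a strip and an integer
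$\ell\leq(\log_2n)/8$. The first sides of the boxes $R_w$ of the $2^\ell$ nodes
at depth $\ell$ below the strip cover $J$, except for a length of at most
$(2^\ell+1)n^{-1/4}=o(1)$. For large $n$, the query therefore has the following
three properties with probability at least $q/7$:
\begin{itemize}
\item it belongs to the component and is not an outlier;
\item its first coordinate lies in the first side of one of these boxes $R_w$;
\item its first coordinate is farther than $\sqrt d\,\eta$ from those of all the
data points.
\end{itemize}
In that case $\dist(X,R_w)\leq\sqrt d\,\eta<r_*$. By
Proposition~\ref{pr:basic}(c), $w$ is visited under either test. Summing over
the strips and over $\ell$ gives
$\EE[T]\geq cqk^{d-1}\log n\geq cq(\log n)^d$.

\medskip\noindent\textit{Step 3: a component giving $\EE[T]\geq cq^2n$ for the
cell test, $d\geq3$.}
Let $\delta=n^{-3}$ and $\eta=n^{-6}$. The first coordinate is uniform on an
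interval of length $\delta$, and coordinates $4,\dots,d$ are uniform on
$[0,\eta]$. Independently, the pair formed by coordinates $2$ and $3$ is uniform
on
\[
[0,1]\times[0,\eta],\qquad[0,\eta]\times[\eta,2\eta]\qquad\text{or}\qquad
[0,\eta]\times[2,2+\eta],
\]
with respective probabilities $0.6$, $0.3$ and $0.1$. We call these types 1, 2
and 3. With high probability, the proportions of the types in $P_v$ are within
$0.01$ of these values, and the first coordinates in the component are more than
$\eta$ apart.

On this event, $v$, its upper child and the upper child of the latter all
contain points of type 3 and points of another type. All three are cut along
coordinate $3$. Let $u$ be the lower child of the last one. Along coordinate
$3$, its points have ranks between $3n_v/4$ and $7n_v/8$, up to rounding. They
are therefore all of type 2, and all cuts below $u$ are along the first
coordinate. Thus the cell of any descendant $w$ of $u$ constrains only
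coordinates $1$ and $3$.

With probability at least $q/2$, the query belongs to the component, has type 1,
and has a second coordinate farther than $2\delta$ from those of all the data
points. Replacing its coordinates $1$ and $3$ by those of a point of $P_w$
produces a point of $C_w$. Hence
$\dist(X,C_w)\leq\delta+2\eta<2\delta<r_*$. All descendants of $u$ are then
visited, and there are at least $n_v/(9b)\geq cqn$ of them.

\medskip\noindent\textit{Step 4: conclusion.}
Part (a) is Step 2 with $q=1$. For the other parts, take a rapidly increasing
sequence $(n_i)_{i\geq1}$ with $n_1\geq3$, and let $\mu_i$ be the component
tailored to $n_i$. Let $\mu_0$ be uniform on the unit cube, and give it the
remaining weight. The density of $\mu_i$ is at most $n_i^{6d}$, so that
\[
M_p\leq C+C\sum_{i\geq1}q_i\big(\log n_i+\log(i+1)\big)^p .
\]

For (b), use Step 2 with $q_i=2^{-i}(\log n_i)^{-p}$. Then $M_p<\infty$. If
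$n_i$ is large enough, we have $q_i\geq10n_i^{-1/4}$ and, at sample size $n_i$,
\[
\EE[T]\geq c2^{-i}(\log n_i)^{d-p}\geq\varepsilon_{n_i}(\log n_i)^{d-p}.
\]

For (c), we may assume $\varepsilon<1/2$. Use Step 3 with
$q_i=2^{-i}n_i^{-\varepsilon/3}$. Every $M_p$ is then finite. If $n_i$ is large
enough, we have $q_i\geq10n_i^{-1/4}$ and, at sample size $n_i$,
$\EE[T]\geq c4^{-i}n_i^{1-2\varepsilon/3}\geq n_i^{1-\varepsilon}$. \qed

\section{Auxiliary results and technical lemmas}

The first lemma adapts a packing argument of Dickerson, Duncan and Goodrich
\cite{DDG00} for trees cut along the longest side. We need a version for cuts
along the largest spread, with an exponent that keeps track of the coordinates
already confined.

\begin{lemma}\label{le:packing}
Fix $x\in\RR^d$ and $r>0$. Put $I_j=[x_j-r,x_j+r]$ and $Q=\prod_jI_j$. Call a
node $w$ \emph{long} if $C_w\cap Q\neq\emptyset$ and $\sigma_w>2r$. Let $v$ be a
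node of height $h$, and let $F$ be the number of coordinates $j$ such that the
$j$-th side of $C_v$ is not contained in $I_j$. Then the subtree of $v$ contains
at most $2^d(h+1)^F$ long nodes.
\end{lemma}

\begin{proof}
Let $\omega_j\in\{0,1,2\}$ be the number of endpoints of the $j$-th side of
$C_v$ that lie in $I_j$. Then $F$ is the number of $j$ with $\omega_j\leq1$. Let
$F_0$ be the number of $j$ with $\omega_j=0$. We prove the bound
$2^{F_0}(h+1)^F$ by induction on $h$.

If $v$ is not long, none of its descendants is. This is the case when $F=0$. The
bound is also clear when $v$ is a leaf. So let $v$ be long and internal, and put
$j=j_v$. Since $\sigma_v>2r$, we have $\omega_j\leq1$. There are three cases.

If $t_v\notin I_j$, only one child has a cell meeting $Q$, and it has the same
values $\omega_1,\dots,\omega_d$. The count is at most $1+2^{F_0}h^F$.

If $t_v\in I_j$ and $\omega_j=0$, both children have $\omega_j=1$. The count is
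at most $1+2\cdot2^{F_0-1}h^F$.

If $t_v\in I_j$ and $\omega_j=1$, one child has $\omega_j=1$ and the other has
$\omega_j=2$. The count is at most $1+2^{F_0}h$ when $F=1$, and at most
$1+2^{F_0}(h^F+h^{F-1})$ when $F\geq2$.

Each of these quantities is at most $2^{F_0}(h+1)^F$.
\end{proof}

The second lemma is a form of the classical fact that nearest neighbor balls
have bounded overlap; see Stone's cone argument \cite{Sto77} and \cite{MTTV97}.

\begin{lemma}\label{le:cones}
Let $\mathcal Y\subset\RR^d$ be a finite set with at least two points, and let
$r(y)=\dist(y,\mathcal Y\setminus\{y\})$. Let $R$ be a non-empty set of diameter
$D$. The number of $y\in\mathcal Y$ such that $\dist(y,R)<r(y)$ and
$D\leq2\sqrt d\,r(y)$ is bounded by a constant depending only on $d$.
\end{lemma}

\begin{proof}
Let $I$ be the set of such points, and fix $z\in R$. Cover $\RR^d$ by a number,
depending only on $d$, of cones with apex $z$, such that any two directions in a
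cone make an angle with cosine at least $7/8$. If $y,y'$ lie in the same cone
and $\|y'-z\|\leq\|y-z\|$, expanding the squares shows that
\[
\|y-y'\|\leq\|y-z\|-\tfrac12\|y'-z\| .
\]
In a given cone, let $y$ be a point of $I$ farthest from $z$. Any other point
$y'\in I$ of that cone satisfies $\|y-z\|-D<r(y)\leq\|y-y'\|$, and hence
$\|y'-z\|<2D$.

Thus, apart from one point per cone, $I$ lies in the open ball with center $z$
and radius $2D$. This ball is empty if $D=0$. Otherwise, the points of $I$ are
at mutual distances at least $D/(2\sqrt d)$, and a comparison of volumes shows
that the ball contains at most $(1+8\sqrt d)^d$ of them.
\end{proof}

\begin{thebibliography}{AMNSW98}

\bibitem[AMN96]{AMN96}
S.~Arya, D.~M. Mount and O.~Narayan.
Accounting for boundary effects in nearest-neighbor searching.
\emph{Discrete Comput. Geom.}, 16:155--176, 1996.

\bibitem[AMNSW98]{AMNSW98}
S.~Arya, D.~M. Mount, N.~S. Netanyahu, R.~Silverman and A.~Y. Wu.
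An optimal algorithm for approximate nearest neighbor searching in fixed
dimensions. \emph{J. ACM}, 45(6):891--923, 1998.

\bibitem[BD26]{BD26}
M.~Bazzani and S.~Dasgupta.
Performance bounds for nearest neighbor search with $k$-d trees.
arXiv:2605.11313, 2026.

\bibitem[Ben75]{Ben75}
J.~L. Bentley.
Multidimensional binary search trees used for associative searching.
\emph{Commun. ACM}, 18(9):509--517, 1975.

\bibitem[BPS25]{BPS25}
J.~Bettinger, F.~Portier and A.~Saumard.
On the pointwise and sup-norm errors for local regression estimators.
arXiv preprint, July 2025.

\bibitem[BPS26]{BPS26}
J.~Bettinger, F.~Portier and A.~Saumard.
Revisiting local regression: shape regularity, uniform rates, and the limits of
random splits. arXiv:2606.28641, 2026.

\bibitem[BWY80]{BWY80}
J.~L. Bentley, B.~W. Weide and A.~C. Yao.
Optimal expected-time algorithms for closest point problems.
\emph{ACM Trans. Math. Software}, 6(4):563--580, 1980.

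\bibitem[CDZ01]{CDZ01}
P.~Chanzy, L.~Devroye and C.~Zamora-Cura.
Analysis of range search for random $k$-d trees.
\emph{Acta Inform.}, 37:355--383, 2001.

\bibitem[DDG00]{DDG00}
M.~Dickerson, C.~A. Duncan and M.~T. Goodrich.
K-D trees are better when cut on the longest side.
In \emph{Algorithms -- ESA 2000}, pages 179--190. Springer, 2000.

\bibitem[DJZ00]{DJZ00}
L.~Devroye, J.~Jabbour and C.~Zamora-Cura.
Squarish $k$-d trees.
\emph{SIAM J. Comput.}, 30(5):1678--1700, 2000.

\bibitem[FBF77]{FBF77}
J.~H. Friedman, J.~L. Bentley and R.~A. Finkel.
An algorithm for finding best matches in logarithmic expected time.
\emph{ACM Trans. Math. Software}, 3(3):209--226, 1977.

\bibitem[Mas90]{Mas90}
P.~Massart.
The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\emph{Ann. Probab.}, 18(3):1269--1283, 1990.

\bibitem[MTTV97]{MTTV97}
G.~L. Miller, S.-H. Teng, W.~Thurston and S.~A. Vavasis.
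Separators for sphere-packings and nearest neighbor graphs.
\emph{J. ACM}, 44(1):1--29, 1997.

\bibitem[Skr19]{Skr19}
M.~Skrodzki.
The $k$-d tree data structure and a proof for neighborhood computation in
expected logarithmic time. arXiv:1903.04936, 2019.

\bibitem[Sto77]{Sto77}
C.~J. Stone.
Consistent nonparametric regression.
\emph{Ann. Statist.}, 5(4):595--620, 1977.

\end{thebibliography}

\end{document}
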